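\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Almost minimal orthogonal projections: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let \(\Pi_n\) be the largest projection constant of an \(n\)-dimensional real Banach space. A theorem of Basso provides \(n\)-dimensional subspaces \(E\subset\ell_1^d\) for which the relative projection constant \(\Pi(E,\ell_1^d)\) and the norm of the orthogonal projection onto \(E\) are both arbitrarily close to \(\Pi_n\). We give a short proof that uses only compactness, the separation of convex sets and elementary linear algebra. It works for every sufficiently large \(d\), and it also yields Basso's formula for \(\Pi_n\) in terms of absolute row sums of orthogonal projection matrices.
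\end{abstract}

\section{Introduction}

\subsection{Overview}
For a finite-dimensional subspace \(E\) of a real Banach space \(F\), write \(\Pi(E,F)\) for the infimum of the norms of all linear projections of \(F\) onto \(E\). A projection that attains this infimum is called \textit{minimal}. Every finite-dimensional space embeds isometrically into \(\ell_\infty\), and the \textit{maximal projection constant of order \(n\)} is
\[\Pi_n:=\sup\bigl\{\Pi(E,\ell_\infty): E\subset\ell_\infty,\ \dim(E)=n\bigr\}.\]

Few values of \(\Pi_n\) are known. Chalmers and Lewicki \cite{CL} proved Gr\"unbaum's conjecture that \(\Pi_2=\frac43\), and Der\k{e}gowska and Lewandowska \cite{DL} determined \(\Pi_3\), \(\Pi_7\) and \(\Pi_{23}\). These values are attained by subspaces of \(\ell_\infty^d\) built from equiangular lines. For such subspaces the projection that is orthogonal with respect to the standard inner product of \(\R^d\) is minimal, by work of K\"onig, Lewis and Lin \cite{KLL}. Extremal spaces inside \(\ell_1\) were studied by K\"onig and Tomczak-Jaegermann \cite{KT03}.

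Basso \cite[Question 1.1]{B20} asked whether, for each \(n\), some \(n\)-dimensional subspace of some \(\ell_1^d\) has an orthogonal projection that is minimal and of norm \(\Pi_n\). He proved that this holds up to an arbitrarily small error. The purpose of this note is to give a simpler proof of his theorem.

\subsection{Main result}
We write \(\abs{P}\) for the matrix with entries \(\abs{p_{ij}}\). If \(P\) is symmetric, then its operator norms on \(\ell_1^d\) and on \(\ell_\infty^d\) are both equal to the largest row sum of \(\abs{P}\).

\begin{theorem}\label{thm:main}
Let \(n\geq1\) be an integer and let \(\varepsilon>0\). For every sufficiently large \(d\) there is an \(n\)-dimensional subspace \(E\subset\R^d\) whose orthogonal projection \(P\) satisfies
\[\Pi_n-\varepsilon\leq\Pi(E,F)\leq\norm{P}\leq\Pi(E,F)+\varepsilon\]
for both \(F=\ell_1^d\) and \(F=\ell_\infty^d\). Moreover, any two row sums of \(\abs{P}\) differ by at most \(\varepsilon\).
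\end{theorem}

This contains \cite[Theorem 1.2]{B20}, together with the two additions stated after it, which concern the row sums and the overspace \(\ell_\infty^d\).

The argument in \cite{B20}, which is the only earlier proof known to us, starts from a polyhedral space with projection constant exactly \(\Pi_n\). The existence of such a space is itself a substantial result. Its proof in \cite{B19} was incomplete, see \cite{B24}, and it was established recently by Kumar, Mohar, Mojallal and Pragada \cite{KMMP}. The argument then blows up a sign matrix and passes to a new maximizer among all sign matrices of the larger size. At that stage only the average row sum of \(\abs{P}\) is under control. To recover the individual row sums, it uses Dirichlet's theorem on simultaneous approximation and a spectral gap for \(\abs{P}\), which in turn rests on the asymptotics of the projection constants of Euclidean spaces.

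We need none of these tools. We solve one extremal problem for matrices of a fixed size and then blow up \textit{the extremal projection itself}, along with a matrix that commutes with it. Every row sum of the resulting projection is given by an explicit formula, and the commuting matrix certifies that no other projection has much smaller norm. Any rounding of the extremal weights will do. The only obstacle is that a weight may vanish, and we remove it by a rotation through \(45\) degrees.

\subsection{A formula for \texorpdfstring{\(\Pi_n\)}{the maximal projection constant}}
Let \(\mathcal{P}_{n,m}\) be the compact set of \(m\times m\) orthogonal projection matrices of rank \(n\). The extremal problem just mentioned is
\begin{equation}\label{eq:M}
M(n,m):=\max\bigl\{v^t\abs{P}v : P\in\mathcal{P}_{n,m},\ v\in\R^m,\ \norm{v}_2=1\bigr\}.
\end{equation}
Since \(\sum_{i,j}p_{ij}^2=n\), the Cauchy--Schwarz inequality gives \(M(n,m)\leq\sqrt n\). Let \(r(\abs{P})\) denote the smallest row sum of \(\abs{P}\). As a by-product we recover \cite[Corollary 1.5]{B20}.

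\begin{corollary}\label{cor:rows}
For every integer \(n\geq1\),
\[\Pi_n=\sup\bigl\{r(\abs{P}) : d\geq n,\ P\in\mathcal{P}_{n,d}\text{ has no zero entry}\bigr\}.\]
\end{corollary}

\subsection{Comments on earlier work}
Most of our ingredients are known. We prove all of them, so that Theorem \ref{thm:main} depends on none of the papers cited.

Lemma \ref{lem:upper} goes back to K\"onig and Tomczak-Jaegermann \cite[Proposition 2.2]{KT94}, who attribute the idea to Lewis. It is one half of the formula of Chalmers and Lewicki, which identifies \(M(n,m)\) with the largest projection constant of an \(n\)-dimensional subspace of \(\ell_\infty^m\); see \cite{CL} and \cite[Theorem 1]{FS}. Lemma \ref{lem:lower} is the easy direction of trace duality, cf. \cite[Lemma 1]{KLL}. The eigenvector equation and the commutation relation in Proposition \ref{prop:extremal} are the first-order conditions for \eqref{eq:M}. They appear in \cite[Section 3]{KT94}, and again in \cite{B20} and \cite[Section 2]{KMMP}. Blow-ups were used in this context by Basso \cite{B19}. The version for projection matrices that we use is that of Der\k{e}gowska and Lewandowska \cite[proof of Theorem 2.2]{DL}, who apply it to the average row sum.

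What we add is the rotation argument that makes the weights positive, and the observation that both first-order conditions survive the blow-up well enough to give Theorem \ref{thm:main} at once.

\section{Relative projection constants}

\subsection{An upper bound}
The following lemma is the only place where the proof of Theorem \ref{thm:main} uses the definition of \(\Pi_n\).

\begin{lemma}\label{lem:upper}
For every integer \(n\geq1\) we have \(\Pi_n\leq\sup_{m\geq n}M(n,m)\).
\end{lemma}

\begin{proof}
Fix \(\delta>0\). First let \(E\subset\ell_\infty^m\) be \(n\)-dimensional and put \(c:=\Pi(E,\ell_\infty^m)\). Write \(r_i(Q):=\sum_j\abs{q_{ij}}\), so that \(\norm{Q}=\max_i r_i(Q)\). The set
\[\bigl\{y\in\R^m : \text{some projection \(Q\) onto \(E\) has } r_i(Q)\leq y_i \text{ for all } i\bigr\}\]
is convex and disjoint from \((-\infty,c)^m\). A functional separating these two sets has coefficients of one sign. After normalizing it, we obtain \(\mu_1,\ldots,\mu_m\geq0\) with sum \(1\) such that
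\[c\leq\sum_{i=1}^m\mu_i\,r_i(Q)\quad\text{for every projection \(Q\) onto \(E\).}\]
Choose a unit vector \(v\in\R^m\) with positive entries and \(\mu_i\leq(1+\delta)v_i^2\) for all \(i\). Let \(D:=\diag(v_1,\ldots,v_m)\) and let \(P\) be the orthogonal projection onto \(D(E)\). Then \(Q:=D^{-1}PD\) is a projection onto \(E\) with entries \(p_{ij}v_j/v_i\). Hence
\begin{equation}\label{eq:finite}
\Pi(E,\ell_\infty^m)\leq(1+\delta)\sum_{i=1}^m v_i^2\,r_i(Q)=(1+\delta)\,v^t\abs{P}v\leq(1+\delta)M(n,m).
\end{equation}

Now let \(E\subset\ell_\infty\) be \(n\)-dimensional, and let \(T\colon\ell_\infty\to\ell_\infty^m\) be the restriction to the first \(m\) coordinates. The unit sphere of \(E\) is compact, so for large \(m\) we have \(\norm{x}\leq(1+\delta)\norm{Tx}\) for all \(x\in E\). If \(Q\) projects \(\ell_\infty^m\) onto \(T(E)\), then \((T|_E)^{-1}QT\) projects \(\ell_\infty\) onto \(E\) and has norm at most \((1+\delta)\norm{Q}\). Applying \eqref{eq:finite} to \(T(E)\), we get \(\Pi(E,\ell_\infty)\leq(1+\delta)^2M(n,m)\). Since \(\delta\) was arbitrary, the lemma follows.
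\end{proof}

\subsection{A lower bound}
A matrix with small entries that commutes with one projection onto \(E\) bounds the norm of every such projection from below.

\begin{lemma}\label{lem:lower}
Let \(P\in\mathcal{P}_{n,d}\) have range \(E\). Suppose that \(AP=PA\) and that \(\abs{a_{ij}}\leq\gamma/d\) for all \(i,j\). Then \(\Tr(AP)\leq\gamma\,\Pi(E,F)\) for \(F=\ell_1^d\) and for \(F=\ell_\infty^d\).
\end{lemma}

\begin{proof}
Every projection \(Q\) onto \(E\) satisfies \(QP=P\) and \(PQ=Q\). Therefore
\[\Tr(AP)=\Tr(AQP)=\Tr(PAQ)=\Tr(APQ)=\Tr(AQ)\leq\frac{\gamma}{d}\sum_{i,j=1}^d\abs{q_{ij}}.\]
The right-hand side is at most \(\gamma\norm{Q}\), because \(\norm{Q}\) is the largest column sum of \(\abs{Q}\) if \(F=\ell_1^d\), and the largest row sum if \(F=\ell_\infty^d\).
\end{proof}

\section{An auxiliary result from matrix analysis}

Fix \(m\geq n\geq1\). We call a triple \((v,A,P)\) \textit{admissible} if \(v\in\R^m\) is a unit vector with non-negative entries, \(A\) is a symmetric \(m\times m\) matrix with \(\abs{a_{ij}}\leq v_iv_j\) for all \(i,j\), and \(P\in\mathcal{P}_{n,m}\). Every admissible triple satisfies
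\begin{equation}\label{eq:adm}
\Tr(AP)\leq v^t\abs{P}v\leq M(n,m).
\end{equation}

\begin{proposition}\label{prop:extremal}
There is an admissible triple \((v,A,P)\) with \(\Tr(AP)=M(n,m)\) such that all entries of \(v\) are positive,
\[\abs{P}v=M(n,m)\,v\qquad\text{and}\qquad AP=PA.\]
\end{proposition}

\begin{proof}
The maximum in \eqref{eq:M} is attained by a pair \((P,v)\) in which \(v\) has non-negative entries. Setting \(a_{ij}:=v_iv_j\sgn(p_{ij})\) gives an admissible triple with \(\Tr(AP)=M(n,m)\). Among all admissible triples with this trace, choose one for which \(v\) has the fewest zero entries.

\textit{Positivity.} Suppose that \(v_k=0\), and pick \(l\) with \(v_l>0\). Let \(U\) be the rotation with
\[Ue_l=\tfrac{1}{\sqrt2}(e_k+e_l),\qquad Ue_k=\tfrac{1}{\sqrt2}(e_k-e_l)\]
that fixes the other standard basis vectors. The \(k\)-th row and column of \(A\) vanish, and the only negative entry of \(U\) lies in its \(k\)-th column. Thus
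\[\abs{(UAU^t)_{ij}}\leq\sum_{\alpha,\beta\neq k}u_{i\alpha}\,v_\alpha v_\beta\,u_{j\beta}=(Uv)_i\,(Uv)_j.\]
So \((Uv,UAU^t,UPU^t)\) is admissible and gives the same trace. But \(Uv\) has fewer zero entries than \(v\), a contradiction.

\textit{The eigenvector equation.} Equality holds throughout \eqref{eq:adm}. Hence \(v\) maximizes the quadratic form of the symmetric matrix \(\abs{P}\) on the unit sphere, with value \(M(n,m)\). It follows that \(\abs{P}v=M(n,m)\,v\).

\textit{Commutation.} The matrix \(K:=PA-AP\) is skew-symmetric, so the triple \((v,A,e^{sK}Pe^{-sK})\) is admissible for every \(s\in\R\). By \eqref{eq:adm}, the function \(s\mapsto\Tr(Ae^{sK}Pe^{-sK})\) has a maximum at \(s=0\). Differentiating there gives
\[0=\Tr\bigl(A(KP-PK)\bigr)=\Tr(K^2)=-\Tr(K^tK),\]
and so \(K=0\).
\end{proof}

\section{Subspaces with almost minimal orthogonal projections}

We now split the \(i\)-th coordinate into a number of equal parts that is roughly proportional to \(v_i^2\).

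\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:upper} there is an \(m\geq n\) with \(M:=M(n,m)>\Pi_n-\varepsilon\). Let \((v,A,P)\) be the triple from Proposition \ref{prop:extremal}. For each large \(d\), partition \(\{1,\ldots,d\}\) into non-empty blocks \(I_1,\ldots,I_m\) of sizes \(d_1,\ldots,d_m\) in such a way that
\[w_i:=\sqrt{d_i/d}\longrightarrow v_i\qquad(d\to\infty).\]
For instance, take \(d_i=\lfloor dv_i^2\rfloor\) for \(i<m\) and put the remaining indices into \(I_m\). Let \(V\) be the \(d\times m\) matrix whose \(i\)-th column is the indicator vector of \(I_i\) divided by \(\sqrt{d_i}\), and set
\[P_d:=VPV^t,\qquad A_d:=VAV^t,\qquad E_d:=P_d(\R^d).\]
Since \(V^tV\) is the identity, we have \(P_d\in\mathcal{P}_{n,d}\), \(A_dP_d=P_dA_d\) and \(\Tr(A_dP_d)=M\). On the block \(I_i\times I_j\), the entries of \(P_d\) and of \(A_d\) are
\[\frac{p_{ij}}{d\,w_iw_j}\qquad\text{and}\qquad\frac{a_{ij}}{d\,w_iw_j},\]
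respectively. Consequently, each row of \(\abs{P_d}\) with index in \(I_i\) has sum
\begin{equation}\label{eq:rows}
\sum_{j=1}^m d_j\,\frac{\abs{p_{ij}}}{d\,w_iw_j}=\frac{(\abs{P}w)_i}{w_i}\longrightarrow\frac{(\abs{P}v)_i}{v_i}=M,
\end{equation}
and the entries of \(A_d\) are bounded in absolute value by \(\gamma_d/d\), where \(\gamma_d:=\max_i(v_i/w_i)^2\to1\). Both limits use that \(v_i>0\). For \(F=\ell_1^d\) and for \(F=\ell_\infty^d\), Lemma \ref{lem:lower} now gives
\begin{equation}\label{eq:squeeze}
\frac{M}{\gamma_d}\leq\Pi(E_d,F)\leq\norm{P_d}=\max_{i=1,\ldots,m}\frac{(\abs{P}w)_i}{w_i}.
\end{equation}
Thus \(\Pi(E_d,F)\), \(\norm{P_d}\) and the smallest row sum of \(\abs{P_d}\) all converge to \(M\). As \(M>\Pi_n-\varepsilon\), the subspace \(E_d\) has the required properties for all sufficiently large \(d\).
\end{proof}

It remains to deduce the corollary.

\begin{proof}[Proof of Corollary \ref{cor:rows}]
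The construction above applies to every \(m\geq n\) and gives \(M(n,m)=\lim_d\Pi(E_d,\ell_\infty^d)\). Viewing \(\ell_\infty^d\) as a subspace of \(\ell_\infty\) and restricting projections, we see that \(\Pi(E_d,\ell_\infty^d)\leq\Pi_n\). Hence \(M(n,m)\leq\Pi_n\) for all \(m\geq n\). Taking a constant vector in \eqref{eq:M}, we obtain for every \(P\in\mathcal{P}_{n,d}\) that
\[r(\abs{P})\leq\frac1d\sum_{i,j=1}^d\abs{p_{ij}}\leq M(n,d)\leq\Pi_n.\]

Conversely, Theorem \ref{thm:main} provides \(d>n\) and \(P\in\mathcal{P}_{n,d}\) with \(r(\abs{P})\geq\Pi_n-2\varepsilon\). The set \(\mathcal{P}_{n,d}\) is a connected real-analytic manifold, and since \(d>n\), none of the analytic functions \(P\mapsto p_{ij}\) vanishes identically on it. The matrices without zero entries are therefore dense in \(\mathcal{P}_{n,d}\). As \(r(\abs{P})\) depends continuously on \(P\), the corollary follows.
\end{proof}

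\begin{remark}
It is shown in \cite[Theorems 1.2 and 2.1]{KMMP} that \(M(n,m)=\Pi_n\) whenever \(m\geq2^n\binom{n+1}{2}\). If one is willing to use this, then \(m\) can be chosen independently of \(\varepsilon\). Our choice of blocks gives \(w-v=O(1/d)\), so by \eqref{eq:rows} and \eqref{eq:squeeze} Theorem \ref{thm:main} holds with \(\varepsilon=C_n/d\) for all large \(d\), where \(C_n\) depends only on \(n\). If the numbers \(v_i^2\) are rational, then \(w=v\) for suitable \(d\), and \(P_d\) is exactly minimal. We do not know whether rational weights can always be found, and we do not settle \cite[Question 1.1]{B20}.
\end{remark}

\end{document}
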